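# A short proof that a positive proportion of prime gaps are small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldston, Pintz and Yıldırım proved that, for every $\eta>0$, a positive proportion of primes satisfy $p_{n+1}-p_n\le\eta\log p_n$. We deduce this from the Bombieri–Vinogradov theorem using one correlation lemma, one explicit weight, and the Cauchy–Schwarz inequality. The proof uses no singular series, almost-prime estimate, auxiliary sieve bound, or contour integration. It applies without change to $p_{n+m}-p_n$.

## 1. Introduction

Let $p_n$ be the $n$th prime.

**Theorem.** *For every integer $m\ge1$ there are positive constants $k,c,C$, depending only on $m$, such that for $X\ge2$ and $C/\log X\le\eta\le1$,*
$$
\#\{p_n\le X:\ p_{n+m}-p_n\le \eta\log p_n\}\ \ge\ c\,\eta^{k-1}\pi(X).
$$

The left side increases with $\eta$. So the case $m=1$ gives a positive proportion for every fixed $\eta>0$, which is the main theorem of Goldston, Pintz and Yıldırım [5, Theorem 1].

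### Previous results

Goldston and Yıldırım [7] obtained a positive proportion for $\eta>1/4$ by a fourth-moment argument. The result for all $\eta>0$ was proved in [5] and made quantitative in [6]. Those papers restrict the weights to almost primes. As explained in [6, §1], the fourth-moment bound needed to adapt [7] directly seemed doubtful.

Maynard [11, Theorem 3.3] proved the result for every $m$ and every fixed $\eta$, with considerable further uniformity. Building on this, Mastrostefano [12] treated intervals containing exactly $m$ primes, with a lower bound that is a power of $\eta$.

### What is new

The contribution of this note is the proof; I claim no novelty for the statement. There are three simplifications.

1. We cut the integers into disjoint blocks whose length is divisible by all small primes. Every tuple of distinct reduced positions in a block then has the same main term.
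2. The weight is a sum, over injective maps, of products of orthonormal divisor sums. Injectivity enforces the support condition. Orthonormality reduces the evaluation of the weight to counting. To my knowledge this weight is new.
3. The lemma that evaluates the weight also bounds its second moment, so removing the weight needs no further sieve estimate.

The table compares the ingredients.

| Task | Goldston–Pintz–Yıldırım [5] | Maynard [11] | This note |
|---|---|---|---|
| Sieve asymptotics | Two propositions of [4], proved by contour integration | Proposition 6.1, parts (1) and (2) | The Lemma of §3 |
| Removing the weight | Pintz's almost-prime lemmas [13] and Selberg's upper bound sieve | Proposition 6.1, parts (3) and (4) | The same Lemma |
| Summing over tuples | Gallagher's singular series average [3] | Singular series bounds and a count of admissible tuples | Counting all tuples |

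The Maynard–Tao theorem is not assumed. Indeed, taking $\eta=C/\log X$ reproves $\liminf(p_{n+m}-p_n)<\infty$. Our weight also avoids the usual truncation of a product function to a simplex, and the concentration estimate that goes with it [10, §7].

### Borrowed ideas

Detecting primes with a square weight is the method of [4]. Multidimensional weights are due to Maynard [10] and Tao (see [14]). Removing a weight by Cauchy–Schwarz follows [7] and [5]. The Fourier calculation in §3 is the method of Green and Tao [9, Appendix D] and Polymath [14, §4]. The effect of smoothness on higher moments is studied in [8]. Our blocks are a form of the $W$-trick, with the cutoff $\frac12\log h$ used by Ford [2].

### Results assumed

We use the prime number theorem, the elementary estimates of Chebyshev and Mertens, and the fact that $s\zeta(1+s)\to1$ as $s\to0$. The only other input is the Bombieri–Vinogradov theorem [1, Chapter 28], in the following form. Put
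$$
D(q)=\max_{(b,q)=1}\Bigl|\#\{x<p\le2x:\ p\equiv b \bmod q\}-\frac{\pi(2x)-\pi(x)}{\varphi(q)}\Bigr|.
$$
Then, for every $A>0$,
$$
\sum_{q\le x^{9/20}}D(q)\ll_A \frac{x}{(\log x)^{A}}. \tag{1}
$$

## 2. Blocks

Throughout, $h$ and $x$ are large integers such that
$$
p\mid h\ \text{ for all primes } p\le\tfrac12\log h,\qquad h\mid x,\qquad h\le\log x. \tag{2}
$$
Choose $N$ uniformly at random from $\{x,\,x+h,\,\dots,\,2x-h\}$. The $x/h$ possible *blocks* $(N,N+h]$ partition $(x,2x]$. Put
$$
\mathcal A=\{1\le a\le h:\ (a,h)=1\},\qquad L=\frac{\varphi(h)}h\log x,\qquad \rho=\frac{|\mathcal A|}{L}=\frac h{\log x}\le1 .
$$

Implied constants may depend on $m$ and on fixed smooth functions. They never depend on $h$, $x$, or the chosen elements of $\mathcal A$. The notation $o(1)$ refers to $h\to\infty$, which forces $x\to\infty$. It is uniform in $x$ and in the elements of $\mathcal A$.

**Proposition.** *For every $m\ge1$ there is a $k$ such that, for all sufficiently large $h$ and all $x$ satisfying (2), the block $(N,N+h]$ contains at least $m+1$ primes with probability $\gg\rho^k$.*

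*Deduction of the Theorem.* Let $y=\frac12\eta\log X$. If $C$ is large, then so are $y$ and $X$. The product $Q$ of the primes up to $\frac12\log y$ satisfies $Q\le4^{(\log y)/2}\le y$. Let $h$ be the largest multiple of $Q$ not exceeding $y$, so that $y/2<h\le y$. Let $x$ be the largest multiple of $h$ not exceeding $X/2$.

Then $x\ge X/3\ge\sqrt X$, so $h\le\eta\log x$. Hence (2) holds, and $\rho\ge\eta/4$. If a block contains at least $m+1$ primes, its least prime $p_n$ satisfies $p_n\le X$ and
$$
p_{n+m}-p_n<h\le\eta\log p_n .
$$
The blocks are disjoint, so the number of such $p_n$ is
$$
\gg\rho^k\,\frac xh=\rho^{k-1}\frac{x}{\log x}\gg\eta^{k-1}\pi(X).\qquad\square
$$

## 3. The correlation lemma

For a smooth compactly supported $f:\mathbb R\to\mathbb R$, define
$$
\lambda_f(n)=\sum_{d\mid n}\mu(d)\,f\Bigl(\frac{\log d}{\log x}\Bigr).
$$
Let $\chi$ be the indicator function of the primes.

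**Lemma.** *Fix such functions $f_1,\dots,f_r$, not necessarily distinct, where $f_j$ vanishes on $[\theta_j,\infty)$ and $\theta_j>0$. There are constants $\gamma(J)$, for nonempty $J\subseteq\{1,\dots,r\}$, which depend only on these functions and satisfy*
$$
\gamma(\{i,j\})=\int_0^\infty f_i'(t)f_j'(t)\,dt\qquad(i\ne j), \tag{3}
$$
*such that the following holds.*

*Let $a_1,\dots,a_r\in\mathcal A$ take exactly $\nu$ distinct values. Partition $\{1,\dots,r\}$ into $J_1,\dots,J_\nu$ according to the value of $a_j$, and put $\Gamma=\gamma(J_1)\cdots\gamma(J_\nu)$.*

*(a) If $\sum_j\theta_j\le4/5$, then*
$$
\mathbb E\prod_{j=1}^r\lambda_{f_j}(N+a_j)=(\Gamma+o(1))L^{-\nu}.
$$

*(b) If $\sum_j\theta_j\le2/5$ and $a_0\in\mathcal A\setminus\{a_1,\dots,a_r\}$, then*
$$
\mathbb E\,\chi(N+a_0)\prod_{j=1}^r\lambda_{f_j}(N+a_j)=(\Gamma+o(1))L^{-\nu-1}.
$$

*Proof.* We prove both parts together. Call an error *negligible* if it is $O_A((\log x)^{-A})$ for every $A$. Since $L\le\log x$, such errors may be discarded.

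**Step 1: counting in progressions.** Expand the divisor sums. Each $N+a_j$ is coprime to $h$, so only tuples $\mathbf d=(d_1,\dots,d_r)$ of squarefree integers coprime to $h$ occur. Write $q$ for the least common multiple of the $d_j$. At most one class $b\bmod q$ satisfies
$$
d_j\mid b+a_j\qquad(1\le j\le r).
$$
In case (a), put $\delta(\mathbf d)=1/q$ if this class exists. In case (b), put $\delta(\mathbf d)=1/\varphi(q)$ if it exists and $(b+a_0,q)=1$. Otherwise put $\delta(\mathbf d)=0$. We claim that in both cases it suffices to prove
$$
S:=\sum_{\mathbf d}\delta(\mathbf d)\prod_{j=1}^r\mu(d_j)f_j\Bigl(\frac{\log d_j}{\log x}\Bigr)=(\Gamma+o(1))L^{-\nu}. \tag{4}
$$

In case (a), the probability that $d_j\mid N+a_j$ for all $j$ is $\delta(\mathbf d)+O(h/x)$. At most $x^{4/5}$ tuples contribute. So the expectation equals $S$ up to a negligible error.

In case (b), we have $q\le x^{2/5}$, and we also require $N+a_0$ to be prime. The combined event is empty if $\delta(\mathbf d)=0$. Otherwise it says that $N+a_0$ is a prime of $(x,2x]$ in one specified reduced class modulo $hq$. Its probability is therefore
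$$
\kappa\,\delta(\mathbf d)+O\Bigl(\frac hxD(hq)\Bigr),\qquad\text{where}\quad
\kappa=\frac hx\cdot\frac{\pi(2x)-\pi(x)}{\varphi(h)}=\frac{1+o(1)}L .
$$
Each $q$ arises from at most $2^{r\omega(q)}$ tuples, where $\omega(q)$ is the number of prime factors of $q$. Trivially $D(hq)\ll x/\varphi(q)$. By Cauchy–Schwarz, the total error is
$$
\ll\frac hx\Bigl(x\sum_{q\le x}\frac{\mu^2(q)4^{r\omega(q)}}{\varphi(q)}\Bigr)^{1/2}\Bigl(\sum_{q\le x^{2/5}}D(hq)\Bigr)^{1/2}.
$$
The first sum is at most $\prod_{p\le x}(1+4^r/(p-1))\ll(\log x)^{4^r}$. Since $h\le\log x$, the error is negligible by (1). So the expectation equals $\kappa S$ up to a negligible error, which proves the claim.

**Step 2: an Euler product.** Fourier inversion applied to $e^tf_j(t)$ gives
$$
f_j(t)=\int_{\mathbb R}\psi_j(\xi)\,e^{-(1+\mathrm i\xi)t}\,d\xi, \tag{5}
$$
where $\psi_j$ decays faster than any power. For nonempty $I\subseteq\{1,\dots,r\}$ write
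$$
u_j=1+\mathrm i\xi_j,\qquad u_I=\sum_{j\in I}u_j,\qquad s_I=\frac{u_I}{\log x}.
$$
Let $\delta_p(I)$ be the value of $\delta(\mathbf d)$ when $d_j=p$ for $j\in I$ and $d_j=1$ otherwise. By the Chinese remainder theorem, $\delta(\mathbf d)=\prod_{p\mid q}\delta_p(\{j:p\mid d_j\})$. Substituting (5) into $S$ gives
$$
S=\int_{\mathbb R^r}K(\boldsymbol\xi)\prod_j\psi_j(\xi_j)\,d\boldsymbol\xi,\qquad
K(\boldsymbol\xi)=\prod_{p\nmid h}\Bigl(1+\sum_{I\ne\emptyset}(-1)^{|I|}\delta_p(I)\,p^{-s_I}\Bigr).
$$
As $\delta_p(I)\le2/p$, the absolute values of the terms in the expansion of $K$ sum to at most
$$
\zeta(1+1/\log x)^{2^{r+1}}\ll(\log x)^{2^{r+1}}.
$$
This justifies the interchange of sum and integral. It also lets us restrict the integral, with negligible error, to the box $\max_j|\xi_j|\le\sqrt{\log x}$.

**Step 3: evaluating the product.** Let $\mathcal I$ be the family of nonempty sets contained in one of $J_1,\dots,J_\nu$. Let $\Delta$ be the product of the nonzero differences $|a_i-a_j|$ with $i<j$, including the index $0$ in case (b). Thus $1\le\Delta\le h^{O(1)}$.

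If $p\nmid h\Delta$, distinct shifts are distinct modulo $p$. Hence $\delta_p(I)=1/p+O(1/p^2)$ for $I\in\mathcal I$, and $\delta_p(I)=0$ for all other $I$. It follows that, for every $p\nmid h$, the factor of $K$ at $p$ is
$$
(1+O(\varepsilon_p))\prod_{I\in\mathcal I}\bigl(1-p^{-1-s_I}\bigr)^{(-1)^{|I|+1}},
\qquad
\varepsilon_p=\begin{cases}1/p^2,&p\nmid\Delta,\\ 1/p,&p\mid\Delta.\end{cases}
$$
By (2), the primes $p\nmid h$ exceed $w=\frac12\log h$. At most $\log\Delta/\log w\ll w/\log w$ of them divide $\Delta$. Therefore $\sum_{p\nmid h}\varepsilon_p\ll1/\log w=o(1)$, and
$$
K(\boldsymbol\xi)=(1+o(1))\prod_{I\in\mathcal I}Z(s_I)^{(-1)^{|I|}},\qquad
Z(s)=\zeta(1+s)\prod_{p\mid h}(1-p^{-1-s}).
$$

In the box, each $s=s_I$ has $\operatorname{Re}s>0$ and $|s|\ll(\log x)^{-1/2}$. So $\zeta(1+s)=(1+o(1))/s$. Also
$$
1-p^{-1-s}=\Bigl(1-\frac1p\Bigr)\bigl(1+O(|s|\log p)\bigr),\qquad
\sum_{p\mid h}|s|\log p\le|s|\log\log x=o(1).
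$$
Hence $Z(s_I)=(1+o(1))L/u_I$. For every nonempty $J$ we have $\sum_{\emptyset\ne I\subseteq J}(-1)^{|I|}=-1$. Thus, uniformly in the box,
$$
K(\boldsymbol\xi)=(1+o(1))\,L^{-\nu}R_{J_1}\cdots R_{J_\nu},\qquad
R_J=\prod_{\emptyset\ne I\subseteq J}u_I^{(-1)^{|I|+1}}.
$$

Since $|u_I|\ge1$, each $R_J$ grows at most polynomially in $\boldsymbol\xi$. We may therefore integrate this estimate against $\prod_j\psi_j$ and extend the integral back to $\mathbb R^r$, with total error $o(L^{-\nu})$. This proves (4), with
$$
\gamma(J)=\int_{\mathbb R^J}R_J\prod_{j\in J}\psi_j(\xi_j)\,d\xi_j .
$$
Finally,
$$
R_{\{i,j\}}=\frac{u_iu_j}{u_i+u_j}=\int_0^\infty u_ie^{-u_it}\,u_je^{-u_jt}\,dt,
$$
and differentiating (5) gives $\int\psi_j(\xi_j)u_je^{-u_jt}\,d\xi_j=-f_j'(t)$. Fubini's theorem now gives (3). $\square$

## 4. Proof of the Proposition

### The weight

The construction rests on the fact that a positive decreasing sequence can have $\sum t_j$ small and $\sum\sqrt{t_j-t_{j+1}}$ large.

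Fix $k$ so large that $H=\sum_{j=1}^{2k}1/j\ge64(m+1)$, and put $t_j=1/(5Hj)$. Then
$$
t_1+\dots+t_{2k}=\frac15,\qquad \sqrt{t_j-t_{j+1}}=\frac1{\sqrt{5Hj(j+1)}}>\frac1{4j\sqrt H}. \tag{6}
$$
For $1\le j\le2k$, choose a smooth real function $g_j$ supported in $(t_{j+1},t_j)$ with
$$
\int g_j^2=1,\qquad b_j:=\int g_j\ge\frac1{4j\sqrt H}.
$$
By (6), a slight smoothing of the $L^2$-normalized indicator function of this interval will do. The sum $B=b_1+\dots+b_{2k}$ is at least $\sqrt H/4$, so
$$
B^2\ge4(m+1). \tag{7}
$$

Let $f_j$ be smooth and compactly supported, with $f_j(t)=\int_t^\infty g_j$ for $t\ge0$. Write $\lambda_j=\lambda_{f_j}$. The function $f_j$ vanishes on $[t_j,\infty)$, and the $g_j$ have disjoint supports. Hence
$$
\int_0^\infty f_i'f_j'=\begin{cases}1,&i=j,\\0,&i\ne j,\end{cases}
\qquad\qquad \lambda_j(p)=f_j(0)=b_j\quad\text{for primes }p>x. \tag{8}
$$

For a tuple $\mathbf a=(a_1,\dots,a_k)$ of distinct elements of $\mathcal A$, define
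$$
F_{\mathbf a}=\sum_{\sigma}\prod_{i=1}^k\lambda_{\sigma(i)}(N+a_i),
$$
where $\sigma$ runs over the injective maps $\{1,\dots,k\}\to\{1,\dots,2k\}$. Let $M$ be the number of these maps. The weight of the block is
$$
W=\sum_{\mathbf a}F_{\mathbf a}^2,
$$
summed over all such tuples.

By injectivity and (6), every $\sigma$ satisfies $\sum_it_{\sigma(i)}\le1/5$. So a product of two terms of the $F$'s meets the support condition in both parts of the Lemma. A product of four terms meets the condition in part (a).

### The weight detects primes

Expand $F_{\mathbf a}^2$ and apply part (a) with $\nu=k$. By (3) and (8), a pair $(\sigma,\sigma')$ has $\Gamma=1$ if $\sigma=\sigma'$, and $\Gamma=0$ otherwise. Therefore
$$
\mathbb E\,F_{\mathbf a}^2=(M+o(1))L^{-k}. \tag{9}
$$

If $N+a_k$ is prime, then (8) gives
$$
F_{\mathbf a}=\sum_\tau B_\tau\prod_{i=1}^{k-1}\lambda_{\tau(i)}(N+a_i),\qquad
B_\tau=\sum_{j\notin\operatorname{im}\tau}b_j,
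$$
where $\tau$ runs over the injective maps $\{1,\dots,k-1\}\to\{1,\dots,2k\}$. Part (b) with $\nu=k-1$, and the same orthogonality, give
$$
\mathbb E\,\chi(N+a_k)F_{\mathbf a}^2=\Bigl(\sum_\tau B_\tau^2+o(1)\Bigr)L^{-k}. \tag{10}
$$
Each $\tau$ omits $k+1$ of the $2k$ indices. So there are $M/(k+1)$ maps $\tau$, and by symmetry the mean of $B_\tau$ is $(k+1)B/(2k)$. By Cauchy–Schwarz and (7),
$$
\sum_\tau B_\tau^2\ \ge\ \frac M{k+1}\Bigl(\frac{(k+1)B}{2k}\Bigr)^2\ \ge\ \frac{MB^2}{4k}\ \ge\ \frac{(m+1)M}k .
$$
Since $F_{\mathbf a}$ is symmetric in $a_1,\dots,a_k$, formula (10) holds with any $a_i$ in place of $a_k$. Sum over $i$ and subtract $m$ times (9) to get
$$
\mathbb E\Bigl(\sum_{i=1}^k\chi(N+a_i)-m\Bigr)F_{\mathbf a}^2\ \ge\ (M+o(1))L^{-k}.
$$

Let $G$ be the event that the block contains at least $m+1$ primes. The expression in parentheses is at most $k\mathbf 1_G$. Hence $\mathbb E\,\mathbf 1_GF_{\mathbf a}^2\gg L^{-k}$ for large $h$, uniformly in $\mathbf a$. Since $|\mathcal A|=\varphi(h)\to\infty$, there are $\gg|\mathcal A|^k$ tuples $\mathbf a$. Summing over them gives
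$$
\mathbb E\,\mathbf 1_GW\gg|\mathcal A|^kL^{-k}=\rho^k. \tag{11}
$$

### Removing the weight

Suppose that $\mathbf a$ and $\mathbf a'$ have $\nu$ distinct entries between them, so that $k\le\nu\le2k$. Part (a) gives $\mathbb E\,F_{\mathbf a}^2F_{\mathbf a'}^2\ll L^{-\nu}$. There are $O(|\mathcal A|^\nu)$ such pairs, and $\rho\le1$. Therefore
$$
\mathbb E\,W^2\ll\sum_{\nu=k}^{2k}\rho^\nu\ll\rho^k. \tag{12}
$$
By (11), Cauchy–Schwarz and (12),
$$
\rho^{2k}\ll(\mathbb E\,\mathbf 1_GW)^2\le\Pr(G)\,\mathbb E\,W^2\ll\Pr(G)\,\rho^k .
$$
Thus $\Pr(G)\gg\rho^k$. This proves the Proposition, and with it the Theorem. $\square$
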